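\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}[1]{\lfloor #1 \rceil}
\newcommand{\Cs}{C_{\mathsf s}}
\newcommand{\gc}{\bar g_c}
\newcommand{\gd}{\bar g_d}
\newcommand{\xh}{x_{\mathsf h}}
\newcommand{\xn}{x_{\mathsf n}}
\newcommand{\jh}{j_{\mathsf h}}
\newcommand{\jn}{j_{\mathsf n}}
\newcommand{\rh}{r_{\mathsf h}}
\newcommand{\rn}{r_{\mathsf n}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{On the Secrecy Capacity of the Gaussian Relay-Eavesdropper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Gaussian Relay-Eavesdropper Channel (GREC). A source sends a confidential message to a destination. A trusted full-duplex relay overhears the source through a noisy link and may forward the message, jam the eavesdropper, or do both.

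An explicit function of the five channel gains is first shown to upper bound the secrecy capacity up to an absolute constant. This bound is then achieved (a) to within an absolute constant for all gains such that the relay hears the source at least as well as one of the two receivers does, and (b) to within $\log(1/\delta)$ plus an absolute constant for arbitrary link strengths, except for a fraction $\delta$ of the values of the relay--destination gain in each octave. The exceptional set in (b) cannot be removed.

The secure generalized degrees of freedom follow for almost all gains. Comparisons with a deaf helper and with a helper that knows the message in advance show when overhearing gives an unbounded gain in secrecy rate.
\end{abstract}

\section{Introduction}

This work deals with a wiretap channel~\cite{Wyner,CK} assisted by a fourth node, the relay. The relay is trusted and operates in full-duplex mode. It has no message of its own and shares no key with anyone. All it knows about the message is what it has received over the air. The eavesdropper is passive, and it hears both the source and the relay. We refer to this system as the Gaussian Relay-Eavesdropper Channel (GREC)~\cite{LaiElGamal,YukselErkip}.

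The GREC is the smallest model in which the two standard forms of cooperation for secrecy compete. Forwarding helps the destination, but it gives the eavesdropper a second look at the message. Jamming hides the source, but it also disturbs the destination. The question is how the relay should combine them, and what secrecy rate results.

Two scenarios must be distinguished. With \emph{strong overhearing}, the relay can decode every part of the source signal that is costly to hide. With \emph{weak overhearing} it cannot, and the arithmetic of the channel gains starts to matter.

\subsection{Related Past Work}

\subsubsection{Relay-Eavesdropper Channel}
Lai and El Gamal~\cite{LaiElGamal} derived an upper bound and rates based on decode-and-forward, noise forwarding and compress-and-forward; see also~\cite{YukselErkip}. The secrecy capacity is known in special cases, such as reversely degraded channels~\cite{LaiElGamal} and a class of channels with orthogonal components~\cite{Aggarwal}. Noise insertion in larger networks was studied in~\cite{Perron}, and relays that beamform a null at the eavesdropper in~\cite{Dong}. To the best of our knowledge, neither a constant gap result nor the secure generalized degrees of freedom (gDoF) were known for the GREC. In this work we obtain both.

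\subsubsection{Wiretap Channel with a Deaf Helper}
Without the source--relay link the relay can only jam~\cite{TekinYener,Tang}. He and Yener~\cite{HeYener} showed that structured jamming gives positive secure degrees of freedom (DoF). Xie and Ulukus~\cite{XieUlukus} proved that the secure DoF equal $1/2$ for almost all gains. Fritschek and Wunder~\cite{Fritschek} derived bounds for unequal link strengths from a deterministic model. Chen and Geng~\cite{ChenGeng} found the secure gDoF of the symmetric channel, which is the closest earlier result. In this work we allow arbitrary link strengths, we allow the helper to overhear, and we sharpen gDoF optimality to a constant gap.

Several of our tools come from this literature. Aligning the jamming with the message at the eavesdropper is due to~\cite{HeYener,XieUlukus}. Our converse extends the argument of~\cite{XieUlukus,ChenGeng}, in which the entropy of the jamming enters two inequalities with opposite signs. That argument assumes independent inputs, which a relay does not provide. Constant gap results outside a small set of gains were introduced by Niesen and Maddah-Ali~\cite{Niesen}. The use of sumset inequalities to show that such a set is needed follows Etkin and Ordentlich~\cite{EtkinOrdentlich}.

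\subsubsection{Causal Cognition}
The GREC has the topology of the causal cognitive interference channel, with the eavesdropper in place of the cognitive receiver. Cardone, Tuninetti, Knopp and Salim~\cite{CTKS} approximated the capacity of that channel in many regimes; see also~\cite{PV,CTK}. They split the primary message according to two criteria: whether the cognitive node can decode a part, and whether that part stays below the noise at the other receiver~\cite{ETW}. The decoded part is sent jointly in the next block, and the cognitive node uses it to undo its effect at the other receiver.

In this work we carry that idea over to secrecy, with two changes. First, a part of the message counts as harmless if the \emph{jamming} that covers it stays below the noise at the destination. Second, decoding lets the relay compute what the eavesdropper has seen. The relay can repeat this to the destination without any further leakage. A similar repetition is used with delayed channel state information in~\cite{YKPS}.

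\subsection{Contributions and Paper Organization}

Section~\ref{sec:model} defines the model and gives the upper bound (Theorem~\ref{th:upper}). Section~\ref{sec:strong} shows that the bound is tight to within a constant for all gains with strong overhearing (Theorem~\ref{th:strong}). Section~\ref{sec:general} treats arbitrary link strengths outside a small set of gains (Theorem~\ref{th:general}), and shows that this set cannot be dropped (Theorem~\ref{th:exception}). Section~\ref{sec:concl} concludes. The detailed proofs are in the Appendices. All constants are independent of the gains, but we have not evaluated them.

\section{System Model and Background}
\label{sec:model}

Logarithms are in base 2, $[x]^+:=\max\{x,0\}$, and $\rd{x}$ is the integer nearest to $x$, applied componentwise to sequences. An interval $[y_1,y_2)$ of digit positions contains integers only. The symbol $O(1)$ denotes a quantity bounded in magnitude by an absolute constant.

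\subsection{The Gaussian noise channel}

The source sends $X_1$ and the relay sends $X_2$. The relay, the destination and the eavesdropper receive, respectively,
\begin{align}
Y_f=g_fX_1+N_f,\qquad Y=g_aX_1+g_bX_2+N_y,\qquad Z=g_cX_1+g_dX_2+N_z .
\end{align}
The gains are real, fixed and known to all nodes. The noises are independent, white and standard Gaussian. Each input has average power at most one.

The message $W$ is uniform and has rate $R$. The source maps $W$ and private randomness to $X_1^n$. At time $t$, the relay maps $Y_f^{t-1}$ and its own private randomness $\Lambda$ to $X_{2,t}$. The secrecy capacity $\Cs$ is the supremum of the rates for which the error probability at the destination and $\frac1nI(W;Z^n)$ can both be made to vanish.

\medskip
{\bf Link strengths.}
Let $a:=\lfloor\log\max\{1,|g_a|\}\rfloor$, and define $b,c,d,f$ in the same way. Let $\gc:=g_c$ if $|g_c|\ge1$ and $\gc:=1$ otherwise, and define $\gd$ likewise. Put $\Delta:=g_a\gd-g_b\gc$ and
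\begin{subequations}\label{eq:par}
\begin{align}
&m:=\min\{c,d\},\qquad \phi:=[d-b]^+,\qquad \nu:=[a-f]^+,\\
&a':=a-c+m,\qquad b':=b-d+m,\qquad \mu:=\max\{a',b',0\},\\
&s:=[\max\{a,f\}-c+m]^+,\quad u:=[\max\{a,f\}-c+\phi]^+,\quad v:=[f-c+m]^+,\\
&M:=\max\{0,\ a-c,\ b-d,\ \log|\Delta|-\max\{c,d\}\}.
\end{align}
\end{subequations}
Section~\ref{sec:digits} explains these quantities. They satisfy
\begin{align}
s\le u+[m-\phi]^+,\qquad m-\phi\le b'\le b,\qquad M\le\mu+3,\qquad a'\le\max\{M,b'+2\}+1 .
\label{eq:rel}
\end{align}
The first two relations are immediate. The third follows from $|\Delta|\le|g_a\gd|+|g_b\gc|$. The fourth is trivial if $a=0$, and otherwise follows from $2^{a+d}\le|\Delta|+|g_b\gc|$.

\subsection{Upper bounds for the GREC}

Define $C^\star:=\min\{T_1,\dots,T_6\}$, where
\begin{subequations}\label{eq:T}
\begin{align}
T_1&:=s, & T_2&:=M,\\
T_3&:=\tfrac12\big(u+\max\{a',b\}\big), & T_4&:=\tfrac12(u+v+\mu),\\
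T_5&:=u+[b-\min\{u,\nu\}]^+, & T_6&:=\max\{u+v,\ b'\}.
\end{align}
\end{subequations}
Let $C^\circ$ be the same minimum with $\mu$ in place of $T_2$. It depends only on the five link strengths, and $C^\star\le C^\circ+3$ by~\eqref{eq:rel}.

\begin{theorem}\label{th:upper}
For all channel gains, $\Cs\le C^\star+O(1)$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The terms $T_1$ and $T_2$ are cut-set bounds conditioned on the eavesdropper's signal; $T_2$ is the familiar bound for a transmitter with two antennas~\cite{KhistiWornell}. The other four terms account for the cost of jamming.

\subsection{Known results used in the proofs}

\begin{itemize}
\item[(K1)] On a memoryless wiretap channel with finite input $A$, legitimate output $B$ and eavesdropper output $E$, every secrecy rate below $I(A;B)-I(A;E)$ is achievable~\cite{CK,BlochLaneman}.
\item[(K2)] On a memoryless multiple access channel with independent i.i.d.\ random codebooks, the error probability averaged over the codebooks vanishes, uniformly in the messages sent, under the following condition. For each nonempty set of users with positive rates, their sum rate is below the mutual information between their inputs and the output, given the other inputs~\cite{ElGamalKim}.
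\item[(K3)] Independent $\mathbb Z^n$-valued random variables of finite entropy satisfy~\cite{Madiman,Tao}
\begin{subequations}
\begin{align}
H(A+B+C)-H(A+B)&\le H(A+C)-H(A),\label{eq:S1}\\
H(A-C)+H(B)&\le H(A-B)+H(B-C),\label{eq:S2}\\
H(A-B)&\le3H(A+B)-H(A)-H(B).\label{eq:S3}
\end{align}
\end{subequations}
\end{itemize}

We also use the following standard fact repeatedly.

\begin{lemma}\label{le:round}
Let $V$ be a real random sequence of length $n$. Suppose that $V$ can be estimated from $S$ with time-averaged mean square error at most $\sigma^2$, where $\sigma\ge1$. Then $H(\rd V\,|\,S)\le n(\log\sigma+O(1))$.
\end{lemma}
\begin{IEEEproof}
If $\hat V$ is the estimate, the integer sequence $\rd V-\rd{\hat V}$ has root mean square at most $\sigma+1$. Add independent noise uniform on $[-\frac12,\frac12]$ to each entry and apply the Gaussian maximum entropy bound.
\end{IEEEproof}

\section{The secrecy capacity to within a constant gap with strong overhearing}
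\label{sec:strong}

The result of this section holds without any exceptional set.

\begin{theorem}\label{th:strong}
For all channel gains, $\Cs\ge\min\{C^\star,u+v\}-O(1)$. In particular, $\Cs=C^\star+O(1)$ whenever
\begin{align}
f\ge\min\{a,\ c,\ b+c-d\}\qquad\text{or}\qquad b=0. \label{eq:strong}
\end{align}
\end{theorem}

We first describe the scheme, which is also used in Section~\ref{sec:general}, and then deduce the theorem.

\subsection{Splitting the message}
\label{sec:digits}

As in deterministic models~\cite{ADT}, we view each input as a string of binary digits. A digit at \emph{position} $y$ is scaled so that it reaches the eavesdropper with amplitude proportional to $2^y$. Both transmitters can use the positions below $m$. A source digit arrives about $y+a-c$ bits above the noise at the destination, and about $y+f-c$ bits above the noise at the relay. It is therefore useful only if
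\[
y\ge y_0:=c-\max\{a,f\}.
\]
The parameters in~\eqref{eq:par} count positions:
\begin{itemize}
\item The $s$ positions in $[y_0,m)$ are usable.
\item The $u$ positions in $[y_0,\phi)$ can be hidden for free. They lie below the eavesdropper's noise, or the jamming that covers them lies below the destination's noise.
\item The $v$ positions in $[c-f,m)$ are overheard by the relay.
\item The $\nu$ positions in $[y_0,c-f)$ are heard only by the destination.
\end{itemize}

To send $R$ digits, where $R$ is an integer with $1\le R\le s$, we use the free positions first and take the remaining $r:=[R-u]^+$ positions from the top:
\begin{align}
I_0:=[y_0,\,y_0+R-r),\qquad I_1:=[m-r,\,m). \label{eq:I}
\end{align}
The set $I_0$ lies below $\min\{\phi,m\}$, and $I_1$ lies in $[\max\{\phi,y_0\},m)$. Split $I_0\cup I_1$ into the overheard set $\cH$ of positions $y\ge c-f$ and the remaining set $\cN$. Let
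\[
\rh:=|I_1\cap\cH|=\min\{r,v\},\qquad \rn:=|I_1\cap\cN|=r-\rh .
\]
For a set $I$ of positions, let $\mathcal A(I):=\{\sum_{y\in I}\epsilon_y2^y:\epsilon_y\in\{0,1\}\}$. The message symbols $\xh,\xn$ and the jamming symbols $j_0,\jh,\jn$ are independent and uniform on, respectively,
\begin{align}
\mathcal A(\cH),\quad \mathcal A(\cN),\quad \mathcal A([0,\phi)),\quad \mathcal A(I_1\cap\cH),\quad \mathcal A(I_1\cap\cN). \label{eq:alph}
\end{align}

\subsection{The role of the relay}

The jamming arrives at the eavesdropper digit by digit on top of the message. The relay decodes $\xh$ and, in the next block, sends two further signals.

The first carries $\xh$. It is sent together with the source, in a direction that the eavesdropper does not hear above its noise. It reaches the destination $M$ bits above the noise.

The second carries the sum of $\jh$ and the digits that $\jh$ covered. The eavesdropper may be assumed to know this sum already. The relay can therefore send it at full power, and it reaches the destination $b$ bits above the noise.

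From these two signals the destination recovers both $\xh$ and $\jh$, and removes them from the previous block. Only $\xn$ and $\jn$ must be separated over the air. This depends on the variable
\begin{align}
\Xi:=\Big\lfloor 2^{3-y_0}\Big(\xn+\frac{g_b\gc}{g_a\gd}\,\jn\Big)\Big\rceil , \label{eq:Xi}
\end{align}
with $\Xi:=0$ if $\cN$ is empty. Appendix~\ref{app:scheme} proves the following.

\begin{proposition}\label{pr:scheme}
There is an absolute integer $k\ge1$ with the following property. Let $R$ be an integer with $1\le R\le C^\star-k$, and suppose that
\begin{align}
R+\rn\le M\qquad\text{and}\qquad H(\Xi)\ge|\cN|+\rn-1. \label{eq:cond}
\end{align}
Then $\Cs\ge R-O(1)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{th:strong}}

Take $R=\min\{\lfloor C^\star\rfloor-k,\,u+v\}$. If $R\le0$ there is nothing to prove. Otherwise $r\le v$, so $\rn=0$ and $\jn=0$. Then $H(\Xi)=|\cN|$ and $R\le T_2=M$. Hence~\eqref{eq:cond} holds, which proves the lower bound.

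It remains to check that~\eqref{eq:strong} implies $C^\star\le u+v$. If $f\ge a$, then $T_1=v$. If $f\ge\min\{c,b+c-d\}=c-\phi$, then $v\ge[m-\phi]^+$, and $T_1\le u+v$ by~\eqref{eq:rel}. If $b=0$, then $b'\le0$ and $T_6=u+v$. Theorem~\ref{th:upper} completes the proof.

\subsection{Comparisons}

\begin{itemize}
\item \emph{Secure DoF.} Let $g_x=t_x\sqrt{\mathsf{snr}}$ for each of the five links, with fixed nonzero $t_x$ and $t_at_d\ne t_bt_c$. Up to terms that depend only on the $t_x$, we have $u=0$, $v=M=\frac12\log\mathsf{snr}$ and $C^\star=T_3$. Hence $\Cs-\frac14\log\mathsf{snr}$ stays bounded. The secure DoF are $1/2$ for \emph{every} such choice of gains. For a deaf helper this value is attained for almost all gains~\cite{XieUlukus}, but not for all (Theorem~\ref{th:exception}).

\item \emph{Deaf helper.} Let $a=c=f=L$, $b=d=2L$ and $|\Delta|\ge2^{3L}$. No legitimate link is stronger than the corresponding link to the eavesdropper. Still, $\Cs=L+O(1)$, which is the capacity without any secrecy constraint up to a constant. With $f=0$, the term $T_4$ limits the rate to $L/2+O(1)$.

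\item \emph{Non-causal helper.} The proof of the bound $T_2$ does not use causality, so it also applies to a relay that knows the message in advance. If $f\ge c+M$, then $f\ge a$ and $s,u\ge M$, so $\Cs=M+O(1)$. Causal overhearing then attains the non-causal limit.
\end{itemize}

\section{The secrecy capacity to within a constant gap for the general GREC}
\label{sec:general}

We now drop condition~\eqref{eq:strong}. The case $b=0$ is covered by Theorem~\ref{th:strong}.

\begin{theorem}\label{th:general}
Fix $g_a,g_c,g_d,g_f$, an integer $b\ge1$ and $\delta\in(0,1)$. For all $g_b$ in the octave $2^b\le|g_b|<2^{b+1}$, except for a subset of relative Lebesgue measure at most $\delta$,
\[
C^\circ-\log(1/\delta)-O(1)\ \le\ \Cs\ \le\ C^\circ+O(1).
\]
\end{theorem}

\begin{theorem}\label{th:exception}
Let $g_f=0$ and $g_a=-g_b=g_c=g_d=2^L$, where $L$ is a positive integer. Then $C^\star=C^\circ=L/2$, but $\Cs\le\frac{14}{29}L+O(1)$.
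\end{theorem}

Thus the exceptional set is needed even when the channel matrix is well conditioned. Theorem~\ref{th:exception} is proved in Appendix~\ref{app:exception}.

\subsection{Proof of Theorem~\ref{th:general}}

The upper bound follows from Theorem~\ref{th:upper}. For the lower bound, let $\lambda$ be a positive integer and take
\[
R=\lfloor C^\circ\rfloor-\lambda-k-3 .
\]
We may assume $R\ge1$. This value and the sets in~\eqref{eq:I} are the same for all $g_b$ in the octave.

First exclude the values with $|g_b-g_a\gd/\gc|<2^{b-\lambda}$. They have relative measure at most $2^{-\lambda}$. For all other values $|\Delta|\ge2^{b+c-\lambda}$, so $M\ge b'-\lambda$, and~\eqref{eq:rel} gives $M\ge\mu-\lambda-3$. Therefore $R\le M-k$, and so $R\le C^\star-k$.

If $\rn=0$, then~\eqref{eq:cond} holds as before. If $\rn>0$, then $R=u+v+\rn$, and the term $T_4$ gives
\[
R+\rn=2R-u-v\le\mu-2\lambda-6\le M .
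\]
The second condition in~\eqref{eq:cond} is supplied by the next lemma, proved in Appendix~\ref{app:outage}.

\begin{lemma}\label{le:outage}
Suppose that $R\le C^\circ-\lambda$ and $\rn>0$. Then $H(\Xi)\ge|\cN|+\rn-1$ for all $g_b$ in the octave outside a set of relative measure $O(2^{-\lambda})$.
\end{lemma}

Proposition~\ref{pr:scheme} now gives $\Cs\ge C^\circ-\lambda-O(1)$ outside a set of relative measure $O(2^{-\lambda})$. Choosing $\lambda=\log(1/\delta)+O(1)$ finishes the proof.

\subsection{Comparisons}

\begin{itemize}
\item \emph{Secure gDoF.} Let $g_x=t_x2^{\lfloor\alpha_xL\rfloor}$ with $1\le|t_x|<2$, $\alpha_x\ge0$ and $\alpha_b>0$. Apply Theorem~\ref{th:general} with $\delta=L^{-2}$ and use the Borel--Cantelli lemma. For almost every $t_b$, the ratio $\Cs/L$ converges, along the integers, to $C^\circ$ evaluated at the exponents $(\alpha_a,\alpha_b,\alpha_c,\alpha_d,\alpha_f)$.

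\item \emph{Symmetric deaf helper.} For the exponents $(1,\alpha,\alpha,1,0)$ this limit is
\[
\min\big\{1,\ \tfrac32-\alpha,\ \max\{2-2\alpha,\,2\alpha-1\}\big\}\ \text{ if }\alpha\le1,
\qquad
\min\big\{\tfrac\alpha2,\ [2-\alpha]^+\big\}\ \text{ if }\alpha\ge1 .
\]
This is the curve of~\cite{ChenGeng}.

\item \emph{Partial overhearing.} For the exponents $(1,2,1,2,\alpha_f)$ with $\alpha_f\le1$, the limit is $(1+\alpha_f)/2$. Every overheard bit is worth half a secret bit, although the eavesdropper's link from the source is the stronger one.

\item \emph{All six terms are needed.} The terms $T_1,\dots,T_6$ are, in this order, the unique minimum at the exponents $(1,2,0,0,0)$, $(0,1,0,0,2)$, $(1,1,1,1,1)$, $(1,2,1,2,0)$, $(10,7,7,10,3)$ and $(10,7,7,10,0)$.
\end{itemize}

\section{Conclusions}
\label{sec:concl}

We determined the secrecy capacity of the GREC to within a constant gap. The result holds for all gains with strong overhearing, and outside a small and unavoidable set of gains otherwise. A single strategy is enough. The relay jams in alignment with the source, forwards what it decodes in the eavesdropper's null direction, and repeats what the eavesdropper has already seen. On the exceptional set we only know that $\Cs$ lies between $\min\{C^\star,u+v\}$ and $C^\star$, up to constants. Its value there remains open.

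\appendices

\section{Secrecy capacity upper bound}
\label{app:upper}

Consider a sequence of reliable and secure codes of rate $R$. Variables without a time index are sequences of length $n$. We write $\lesssim$ for an inequality that holds up to $nO(1)+o(n)$. Define
\[
X_i^{(\ell)}:=\rd{2^\ell X_i},\qquad Y^\circ:=\rd{g_aX_1+g_bX_2},\qquad Z^\circ:=\rd{\gc X_1+\gd X_2},
\]
and let $\bar a:=\max\{a,f\}$.

\subsection{Preliminary inequalities}

The noise $N_y$ is independent of the inputs, and $Y-Y^\circ-N_y$ is bounded. Hence $I(W;Y|Y^\circ)\lesssim0$. Lemma~\ref{le:round} gives $H(Z^\circ|Z)\lesssim0$. By Fano's inequality and secrecy,
\begin{align}
nR\lesssim I(W;Y^\circ),\qquad I(W;Z^\circ)\lesssim0. \label{eq:fano}
\end{align}
Let $\ell\ge f$. Then $X_1^{(\ell)}$ determines $g_fX_1$ to within $\pm1$ at each time. Also, $(W,X_1)-Y_f-X_2$ is a Markov chain. So, for any function $\Gamma$ of $X_1$ that includes $X_1^{(\ell)}$,
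\begin{align}
I(W,X_1;X_2|\Gamma)\le I(X_1;Y_f|\Gamma)\lesssim0. \label{eq:indep}
\end{align}
By the chain rule, $I(X_1;X_2|\Gamma)$ does not increase if a function of $X_2$ is added to the conditioning.

Since $H(Y^\circ|X_1^{(\bar a)},X_2)\lesssim0$, inequalities~\eqref{eq:fano} and~\eqref{eq:indep} give
\begin{align}
nR\lesssim I(W;X_1^{(\bar a)}). \label{eq:cut}
\end{align}
Finally,
\begin{align}
H(X_1^{(c-m)}|Z^\circ)\lesssim0. \label{eq:top}
\end{align}
For $c\le d$ this follows from the power constraint. For $c>d$ it holds because $Z^\circ/\gc$ estimates $X_1$ with root mean square error $O(2^{d-c})$.

\subsection{The bounds $T_1$ and $T_2$}

By~\eqref{eq:fano}, \eqref{eq:cut} and~\eqref{eq:top},
\[
nR\lesssim H(X_1^{(\bar a)}|Z^\circ)\lesssim H(X_1^{(\bar a)}|X_1^{(c-m)})\lesssim ns .
\]
Similarly $nR\lesssim H(Y^\circ|Z^\circ)$. If $|\gc|\ge|\gd|$, write
\[
g_aX_1+g_bX_2=\frac{g_a}{\gc}(\gc X_1+\gd X_2)-\frac{\Delta}{\gc}X_2 .
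\]
Lemma~\ref{le:round} then gives $H(Y^\circ|Z^\circ)\lesssim nM$. The case $|\gc|<|\gd|$ is symmetric.

\subsection{The cost of jamming}

We use two choices of side information $\Omega$, each with parameters $(\alpha,\beta,\omega)$:
\begin{itemize}
\item[(I)] $\Omega=X_1^{(\alpha)}$, with $(\alpha,\beta,\omega)=(c-m,\,0,\,0)$.
\item[(II)] $\Omega=(X_1^{(\alpha)},X_2^{(\beta)})$, with $(\alpha,\beta,\omega)=(c-m+v,\,d-m+v,\,v)$. This choice is used only when $v<m-\phi$. Note that $\alpha\ge f$.
\end{itemize}
In both cases $\Omega$ estimates $X_1$ and $X_2$ with root mean square errors $O(2^{-\alpha})$ and $O(2^{-\beta})$. Moreover,
\begin{align}
H(\Omega|Z^\circ)\lesssim n\omega. \label{eq:omega}
\end{align}
In case (I) this is~\eqref{eq:top}. In case (II), the variable $X_1^{(\alpha)}$ has $v$ more digits than $X_1^{(c-m)}$. Together with $Z^\circ$ it determines $\gd X_2$ to within $O(2^{m-v})$, since $v<m$. It therefore determines $2^\beta X_2$ to within $O(1)$.

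Let $\Theta:=H(X_2^{(b)}|X_1,\Omega)$. This is the entropy of the jamming that the destination hears.

\begin{lemma}\label{le:key}
For both choices of $\Omega$, every discrete function $U$ of $X_1$, and every $\ell\ge f$,
\begin{align}
I(W;Y^\circ|U,\Omega)&\lesssim H(Y^\circ|U,\Omega)-\Theta, \label{eq:keyA}\\
I(W;X_1^{(\ell)},\Omega)&\lesssim n\omega+n[\ell-c+\phi]^++\Theta. \label{eq:keyB}
\end{align}
\end{lemma}

\begin{IEEEproof}
Since $W-X_1-X_2$ is a Markov chain, $H(Y^\circ|U,\Omega,W)\ge H(Y^\circ|X_1,\Omega)$. Also $H(X_2^{(b)}|Y^\circ,X_1)\lesssim0$ by Lemma~\ref{le:round}, so $H(Y^\circ|X_1,\Omega)\gtrsim\Theta$. This proves~\eqref{eq:keyA}.

For~\eqref{eq:keyB}, put $q:=[\ell-c+\phi]^+$ and
\[
E_1:=\rd{2^{-\phi}\gc X_1},\qquad E_2:=\rd{2^{-\phi}\gd X_2},\qquad V:=E_1+E_2,\qquad G:=(X_1^{(\ell)},E_1).
\]
Then $H(V|Z^\circ)\lesssim0$, and $H(G_t|E_{1,t})\le q+O(1)$ for every $t$. By~\eqref{eq:fano} and~\eqref{eq:omega},
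\begin{align}
I(W;X_1^{(\ell)},\Omega)\lesssim n\omega+H(G|V,\Omega)
= n\omega+H(E_2|G,\Omega)+H(G|\Omega)-H(V|\Omega). \label{eq:split}
\end{align}
By~\eqref{eq:indep}, $H(E_2|G,\Omega)\lesssim H(E_2|X_1,\Omega)$. Since $d-\phi\le b$, we have $H(E_2|X_2^{(b)})\lesssim0$. Hence $H(E_2|G,\Omega)\lesssim\Theta$. It remains to show that
\begin{align}
H(G|\Omega)\lesssim H(V|\Omega)+nq. \label{eq:nocancel}
\end{align}
In words, the relay cannot cancel digits that it has not yet heard.

In case (II), $\alpha\ge f$, so~\eqref{eq:indep} gives
\[
H(V|\Omega)\ge H(E_1|\Omega,X_2)\gtrsim H(E_1|\Omega)\gtrsim H(G|\Omega)-nq .
\]

In case (I) we use causality. Let $\Pi_t:=(G^{t-1},Y_f^{t-1},\Omega)$. Both $V^{t-1}$ and $E_{2,t}$ are functions of $(\Pi_t,\Lambda)$, and $\Lambda$ is independent of $(X_1,Y_f)$. Therefore
\[
H(V|\Omega)\ge\sum_tH(V_t|\Pi_t,\Lambda)=\sum_tH(E_{1,t}|\Pi_t)\gtrsim\sum_tH(G_t|\Pi_t)-nq .
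\]
On the other hand, $G$ is a function of $X_1$, so
\[
H(G|\Omega)\le I(X_1;G,Y_f|\Omega)=\sum_tH(G_t|\Pi_t)+\sum_tI(X_1;Y_{f,t}|G_t,\Pi_t).
\]
Each term of the last sum is at most $\frac12$, because $G_t$ determines $g_fX_{1,t}$ to within $\pm1$. This proves~\eqref{eq:nocancel}.
\end{IEEEproof}

\subsection{The bounds $T_3$ to $T_6$}

Inequality~\eqref{eq:cut} and~\eqref{eq:keyB} with $\ell=\bar a$ give $nR\lesssim n\omega+nu+\Theta$. Inequalities~\eqref{eq:fano}, \eqref{eq:omega} and~\eqref{eq:keyA} with constant $U$ give $nR\lesssim n\omega+H(Y^\circ|\Omega)-\Theta$. Adding the two and using Lemma~\ref{le:round},
\begin{align}
2R\le2\omega+u+\max\{0,\,a-\alpha,\,b-\beta\}+O(1). \label{eq:star1}
\end{align}
Next take $U=X_1^{(\ell)}$ with $\ell\ge f$. We have $nR\lesssim I(W;U,\Omega)+I(W;Y^\circ|U,\Omega)$. Applying both parts of Lemma~\ref{le:key},
\begin{align}
R\le\omega+[\ell-c+\phi]^++\max\{0,\,a-\ell,\,b-\beta\}+O(1). \label{eq:star2}
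\end{align}

With choice (I), inequality~\eqref{eq:star1} is the bound $T_3$. In~\eqref{eq:star2} take $\ell=\bar a-\min\{b,u,\nu\}$, which is at least $f$. Then $[\ell-c+\phi]^+\le u-\min\{b,u,\nu\}$ and $a-\ell\le b$. The right side is thus at most $u+b-\min\{b,u,\nu\}+O(1)=T_5+O(1)$.

If $v\ge m-\phi$, then $s\le u+v$ by~\eqref{eq:rel}. Hence $T_6\ge T_1$ and $T_4\ge\min\{T_1,T_2-3\}$, and the proof is complete.

Suppose that $v<m-\phi$. Then $v<b'$ and $f<c-\phi$. With choice (II), inequality~\eqref{eq:star1} reads $2R\le2v+u+(\mu-v)+O(1)$, which is the bound $T_4$. In~\eqref{eq:star2} take $\ell=\bar a-\min\{u,b'-v\}$. This is at least $f$: if $u=0$ then $\ell=\bar a$, and if $u>0$ then $\ell\ge\bar a-u=c-\phi>f$. Since $a-\ell\le b'-v=b-\beta$, we obtain
\[
R\le v+u-\min\{u,b'-v\}+(b'-v)+O(1)=T_6+O(1).
\]
This proves Theorem~\ref{th:upper}.

\section{Achievable scheme based on aligned jamming and decode-and-forward}
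\label{app:scheme}

We prove Proposition~\ref{pr:scheme}. We build a reliable code that leaks $O(1)$ bits per channel use, and then remove the leakage with an outer code.

\subsection{Encoding}

One of the three vectors
\[
(1/\gc,\,0),\qquad (0,\,1/\gd),\qquad (\gd,\,-\gc)/\max\{|\gc|,|\gd|\}
\]
is a vector $(\xi_1,\xi_2)$ with $|\xi_i|\le1$ and
\begin{align}
|\gc\xi_1+\gd\xi_2|\le1,\qquad \max\{1,|g_a\xi_1+g_b\xi_2|\}\ge2^{M-1}. \label{eq:xi}
\end{align}
This follows from the definition of $M$. Let $Q$ and $P$ be uniform on $[-1,1]$, independent of each other and of the symbols in~\eqref{eq:alph}. The inputs are
\begin{align}
X_1=\frac14\Big(\xi_1Q+\frac{\xh+\xn}{\gc}\Big),\qquad
X_2=\frac14\Big(\xi_2Q+P+\frac{j_0+\jh+\jn}{\gd}\Big). \label{eq:inputs}
\end{align}
Both have magnitude at most one. Let $\sigma$ be the sum of $\jh$ and the part of $\xh$ with positions in $I_1$. It takes fewer than $2^{\rh+1}$ values, and only one value if $\rh=0$.

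Transmission uses $K$ blocks of length $n$, with independent i.i.d.\ random codebooks in each block. In block $i$:
\begin{itemize}
\item The codeword $\xh$ carries a new message $w_i$ of rate $\rho_{\mathsf h}:=[|\cH|-k]^+$.
\item The codeword $\xn$ carries a new message $w_i'$ of rate $\rho_{\mathsf n}:=[|\cN|-k]^+$.
\item The codeword $Q$ is indexed by $w_{i-1}$.
\item The codeword $P$ is indexed by the sequence $\sigma$ of block $i-1$. Its rate is at most $\rh+1$, and is zero if $\rh=0$.
\item The relay draws the jamming symbols i.i.d.\ from its private randomness.
\end{itemize}
In block~1 the indices of $Q$ and $P$ are fixed. In block $K$ we set $\xh=\jh=0$. The $O(1)$ terms in the next three subsections do not depend on $k$.

\subsection{Decoding at the relay}

Suppose that $\cH$ is nonempty, so that $f\ge1$. The relay knows $w_{i-1}$ and removes $Q$. It is left with $\frac{g_f}{4\gc}(\xh+\xn)+N_f$. The symbol $\xh$ is a multiple of $2^{c-f}$, and $0\le\xn<2^{c-f}$. By Lemma~\ref{le:round}, the mutual information between $\xh$ and this signal is at least $|\cH|-O(1)$. So the relay decodes $w_i$ if $k$ is large enough, and it can then compute $\sigma$.

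\subsection{Decoding at the destination}

The destination decodes backwards. When it reaches block $i$, it knows $w_i$ and the sequence $\sigma$ of that block. It therefore knows $\xh$ and $\jh$, and subtracts them. What remains is the memoryless multiple access channel
\begin{align}
\frac{g_a\xi_1+g_b\xi_2}{4}\,Q+\frac{g_b}{4}\,P+\frac{g_a}{4\gc}\,\xn+\tilde N,
\qquad \tilde N:=\frac{g_b}{4\gd}(j_0+\jn)+N_y . \label{eq:mac}
\end{align}
The indices of $Q$ and $P$ are independent of the codebooks of block $i$, so (K2) applies. The contribution of $j_0$ is bounded, because either $j_0=0$ or $\phi=d-b$. Hence $h(\tilde N)\le\rn+O(1)$.

For $\mathcal S\subseteq\{Q,P,\xn\}$, let $h_{\mathcal S}$ be the differential entropy of $\tilde N$ plus the terms of~\eqref{eq:mac} that belong to $\mathcal S$. The mutual information in (K2) equals $h_{\mathcal S}-h(\tilde N)$.

If $\cN$ is nonempty, then $a>f$ and $y_0=c-a$. In that case we call $y-y_0$ the \emph{level} of position $y$, and the factor $|g_a/\gc|2^{y_0}$ lies in $(\frac12,2)$. Let $n_b$ be the number of positions of $\cN$ with level below $b$. We claim that
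\begin{subequations}\label{eq:hS}
\begin{align}
h_{\mathcal S}&\ge M-O(1) &&\text{if }Q\in\mathcal S,\label{eq:hQ}\\
h_{\mathcal S}&\ge b-O(1) &&\text{if }P\in\mathcal S,\label{eq:hP}\\
h_{\{\xn\}}&\ge|\cN|+\rn-O(1),\label{eq:hN}\\
h_{\{P,\xn\}}&\ge b+|\cN|-n_b-O(1).\label{eq:hPN}
\end{align}
\end{subequations}
The entropy of a sum of independent terms is at least the entropy of any partial sum. Together with~\eqref{eq:xi}, this gives~\eqref{eq:hQ} and~\eqref{eq:hP}.

For~\eqref{eq:hN}, drop $j_0$. By Lemma~\ref{le:round}, the remaining signal determines $\Xi$ up to $O(1)$ bits of entropy. Its differential entropy is therefore at least $H(\Xi)-O(1)$, and~\eqref{eq:cond} applies.

For~\eqref{eq:hPN}, drop $j_0$ and $\jn$. Given $\xn$, the remaining signal has entropy at least $b-O(1)$. The term $g_bP/4+N_y$ has root mean square $O(2^b)$. By Lemma~\ref{le:round}, the signal therefore reveals all but $O(1)$ bits of the $|\cN|-n_b$ digits of $\xn$ with level at least $b$.

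\subsection{Verification of the rate constraints}

Assign the nominal rates $|\cH|$, $\rh$ and $|\cN|$ to $Q$, $P$ and $\xn$. Let $D_{\mathcal S}$ be $\rn$ plus the sum of the nominal rates in $\mathcal S$. Only sets of users with positive actual rates matter. For $Q$ and $\xn$, a positive actual rate is $k$ below the nominal one. For $P$, it is at most one above. So (K2) holds for a large enough absolute $k$ once we show that
\[
D_{\mathcal S}\le h_{\mathcal S}+O(1)\ \text{ if }P\notin\mathcal S,
\qquad
D_{\mathcal S}\le h_{\mathcal S}+O(1)-k\ \text{ if }P\in\mathcal S .
\]

\emph{Sets without $P$.} If $Q\in\mathcal S$, then $D_{\mathcal S}\le R+\rn\le M$ by~\eqref{eq:cond}, and~\eqref{eq:hQ} applies. For $\mathcal S=\{\xn\}$ the claim is~\eqref{eq:hN}.

\emph{Sets with $P$.} Here $r\ge\rh\ge1$ and $R=u+r$. We use $R+k\le C^\star$.
\begin{itemize}
\item Let $\mathcal S=\{P\}$. By $T_1$ and~\eqref{eq:rel}, $D_{\mathcal S}=r\le s-u-k\le b-k$. Now use~\eqref{eq:hP}.

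\item Let $P,Q\in\mathcal S$. By $T_3$ and~\eqref{eq:rel},
\[
D_{\mathcal S}\le R+r=2R-u\le\max\{a',b\}-2k\le\max\{M,b\}+3-2k .
\]
Now use~\eqref{eq:hQ} and~\eqref{eq:hP}.

\item Let $\mathcal S=\{P,\xn\}$. Then $D_{\mathcal S}=|\cN|+r$, so by~\eqref{eq:hPN} it suffices to show that $n_b+r+k\le b$.

The set $I_0\cap\cN$ has $\min\{u,\nu\}$ positions, and $T_5$ gives $r+k\le b-\min\{u,\nu\}$. This settles the case where no position of $I_1\cap\cN$ has level below $b$.

Otherwise, $I_1$ occupies the levels $[a'-r,a')$, and $r+b-\max\{a',b\}$ of them are below $b$. Thus $n_b+r\le u+2r+b-\max\{a',b\}$, which is at most $b-2k$ by $T_3$.
\end{itemize}
Hence there are codebooks for which the error probabilities at the relay and at the destination vanish as $n\to\infty$.

\subsection{Leakage and outer code}

Fix such codebooks, and let $W'$ collect all the messages, which are independent and uniform. Consider first an ideal system in which the relay always uses the correct $w_i$. Let $x_0$ be the part of $\xh+\xn$ with positions in $I_0$, and let $x_1$ be the part of $\xn$ with positions in $I_1$. Reveal to the eavesdropper, at every time, the triple
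\[
\Sigma:=\big(\lfloor x_0\rfloor+j_0,\ \ \sigma,\ \ x_1+\jn\big).
\]
Each component is the sum of a uniform jamming symbol and a function of $W'$ that lies in the same alphabet. That alphabet is an arithmetic progression, so the sum takes fewer than twice as many values. Hence the $\Sigma$ sequence carries at most $3nK$ bits about $W'$.

The codeword $P$ is a function of the $\Sigma$ sequence. By~\eqref{eq:xi} and~\eqref{eq:inputs}, $Z$ is the sum of a function of that sequence, a term of magnitude $O(1)$, and $N_z$. The ideal system therefore leaks at most $nK\cdot O(1)$ bits.

The actual system coincides with the ideal one unless the relay makes an error. If this has probability $p_e$, the leakage grows by at most $1+p_eH(W')=o(nK)$.

Finally, regard one run of $K$ blocks as one use of a memoryless wiretap channel. Its input is $W'$, and its outputs are the destination's estimate and $Z^{nK}$. By (K1) and Fano's inequality,
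\[
\Cs\ge\frac{K-1}{K}(\rho_{\mathsf h}+\rho_{\mathsf n})-O(1).
\]
Since $\rho_{\mathsf h}+\rho_{\mathsf n}\ge R-2k$, letting $K\to\infty$ proves Proposition~\ref{pr:scheme}.

\section{Measure of the exceptional set}
\label{app:outage}

We prove Lemma~\ref{le:outage}. Write $\rho:=\rn$, $a'':=a'-v$ and $b'':=b'-v$. Since $\rho>0$, we have $R=u+v+\rho$, $y_0=c-a$, $I_0\subseteq\cN$ and $|\cN|=u+\rho$. Since $R>u+v$, the term $T_6$ gives $b'\ge R+\lambda$. Together with $T_4$, this yields
\begin{align}
b''+\rho\ge u+2\rho+\lambda,\qquad \max\{a'',b''\}\ge u+2\rho+2\lambda. \label{eq:slack}
\end{align}
We can write $\Xi=\rd{8(S+\theta\tau J)}$, where
\[
S=F+2^{a''-\rho}G,\qquad \tau=2^{b''-\rho}\ge1,\qquad \theta=\frac{g_b\gc}{g_a\gd}\,2^{a+d-b-c}.
\]
Here $F$, $G$ and $J$ are independent, $F$ is uniform on the integers in $[0,2^u)$, and $G$ and $J$ are uniform on the integers in $[0,2^\rho)$. The integer $S$ is uniform on $2^{u+\rho}$ values. Let $g_b$ be uniform on the octave. Then $\frac14<|\theta|<4$, and $\theta$ has density at most~2.

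Let $(\dot S,\dot J)$ be the difference of two independent copies of $(S,J)$. For fixed $\theta$, the two corresponding copies of $\Xi$ agree with probability at most $2^{-u-2\rho}+\pi(\theta)$, where
\[
\pi(\theta):=\Pr\big[\dot J\ne0,\ |\dot S+\theta\tau\dot J|\le\tfrac18\big].
\]
Entropy is at least the negative logarithm of the collision probability. So it suffices to show that $\pi(\theta)\le2^{-u-2\rho}$ outside a set of relative measure $O(2^{-\lambda})$.

Fix $\dot S$ and $\dot J=j\ne0$. The event $|\dot S+\theta\tau j|\le\frac18$ has probability at most $1/(2\tau|j|)$ over $\theta$. Since $|\theta\tau j|>\frac14$, it can occur only if
\[
\tau|j|/8<|\dot S|<6\tau|j| .
\]
For fixed $\dot S$, this confines $|j|$ to a range whose endpoints differ by a factor of 48. The sum of $1/|j|$ over that range is $O(1)$. It also forces $|\dot S|<6\cdot2^{b''}$. Since $\Pr[\dot J=j]\le2^{-\rho}$,
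\[
\mathbb E\,\pi(\theta)\le O(2^{-b''})\,\Pr\big[|\dot S|<6\cdot2^{b''}\big].
\]
Condition on everything except one copy of $G$. This shows that the last probability is at most $\min\{1,\ 12\cdot2^{b''-a''}+2^{-\rho}\}$. By~\eqref{eq:slack},
\[
\mathbb E\,\pi(\theta)\le O(1)\big(2^{-\max\{a'',b''\}}+2^{-b''-\rho}\big)\le O(2^{-\lambda})\,2^{-u-2\rho}.
\]
Markov's inequality completes the proof.

\section{The exceptional set cannot be removed}
\label{app:exception}

We prove Theorem~\ref{th:exception}. Here $a=b=c=d=L$, $f=u=v=0$ and $M=L+1$, so $C^\star=C^\circ=L/2$.

Use the notation of Appendix~\ref{app:upper}, and let $A:=X_1^{(L)}$ and $B:=X_2^{(L)}$. Since $g_f=0$, the sequence $B$ is independent of $(W,A)$. The sequences $Y^\circ$ and $Z^\circ$ differ from $A-B$ and $A+B$ by bounded amounts. Put $\eta:=H(A-B|W)-H(B)$. From~\eqref{eq:fano}, \eqref{eq:cut} and Lemma~\ref{le:round},
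\begin{align}
&nR+H(B)+\eta\lesssim H(A-B)\lesssim nL, \label{eq:e1}\\
&nR\lesssim H(A|A+B)=H(A)+H(B)-H(A+B)\le H(B). \label{eq:e2}
\end{align}
By~\eqref{eq:S3}, \eqref{eq:e2} and secrecy,
\begin{align}
H(A-B)\lesssim2H(A+B)-nR\lesssim2H(A+B|W)-nR. \label{eq:e3}
\end{align}

Fix $W=w$. Let $S_i$ be the sum of $i$ independent copies of $A$ drawn given $W=w$, independent of $B$. Put $\eta_w:=H(B-S_1)-H(B)$. By~\eqref{eq:S1}, we have $H(B-S_i)\le H(B)+i\eta_w$, and $H(S_i)$ is concave in $i$ with $H(S_0)=0$. Hence
\[
H(S_4)-H(S_3)\le\tfrac14H(S_4)\le\tfrac14H(B-S_4)\le\tfrac14H(B)+\eta_w .
\]
By~\eqref{eq:S2},
\[
H(B+S_1)\le H(B-S_3)+H(S_4)-H(S_3)\le\tfrac54H(B)+4\eta_w .
\]
Averaging over $w$ gives $H(A+B|W)\le\frac54H(B)+4\eta$. Combining this with~\eqref{eq:e1}--\eqref{eq:e3},
\[
2nR\lesssim\tfrac32H(B)+7\eta=7\big(H(B)+\eta\big)-\tfrac{11}2H(B)\lesssim7n(L-R)-\tfrac{11}2nR .
\]
Therefore $R\le\frac{14}{29}L+O(1)$.

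\end{document}
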